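\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ZYM}{Z_{\mathrm{YM}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Roberge--Weiss transition in lattice QCD with imaginary chemical potential}
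\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $SU(N)$ lattice gauge theory with dynamical quarks has a first-order phase transition at the imaginary chemical potential $\mu/T=i\pi/N$, as predicted by Roberge and Weiss. The quarks are of Wilson or staggered type, with any number of flavors and any non-negative masses, zero included. The spatial dimension is at least two. The inverse gauge coupling must exceed a constant times a fixed power of the number of time slices. At the transition the pressure has a cusp, the Polyakov loop jumps between two elements of the center, and charge conjugation is spontaneously broken. The jump of the quark density agrees with that of the free quark gas up to an arbitrarily small relative error. The proof compares the model with the pure gauge theory through chessboard estimates, and it needs no computation of the gluonic effective potential.\footnote{\textit{Keywords.} Lattice QCD, imaginary chemical potential, first-order transition, Polyakov loop, reflection positivity}
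\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Introductory remarks}

In 1986 Roberge and Weiss (\cite{RW}) studied $SU(N)$ gauge theory with quarks at a purely imaginary chemical potential $\mu=i\theta T$. They observed that the partition function has period $2\pi/N$ in $\theta$, whereas that of free quarks has period $2\pi$. A strong coupling expansion indicated that the pressure is smooth in $\theta$ at low temperature. From the one-loop effective potential of the Polyakov loop (\cite{GPY}, \cite{W}) they predicted that at high temperature the pressure has cusps at the odd multiples of $\pi/N$.

There is no sign problem at imaginary $\mu$, and this picture has become a basis of numerical work on the QCD phase diagram (\cite{FP}, \cite{DL}). The end of the transition line was located for physical quark masses in \cite{BDM}, and the associated Lee--Yang zeros were studied in \cite{NKNN}. The transition also matters conceptually. Dynamical quarks destroy the center symmetry, but at $\theta=\pi/N$ its combination with charge conjugation survives as an exact $\Z_2$ symmetry. The breaking of this symmetry gives deconfinement a sharp meaning in the presence of quarks. See \cite{Y} for this point of view.

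To our knowledge the prediction has not been proved. The closest rigorous results concern the theory without quarks. Borgs and Seiler (\cite{BS}) proved deconfinement at weak coupling and positive temperature in three or more spatial dimensions by an infrared bound. Tomboulis and Yaffe (\cite{TY}) gave another proof for $SU(2)$, and they showed that chiral symmetry is unbroken at high temperature when massless quarks are added. Chiral long range order is known for certain gauge theories at infinite coupling (\cite{SS}) and for lattice Gross--Neveu models, which have no gauge field (\cite{FG}). None of these works gives a singularity in the chemical potential.

This paper proves the Roberge--Weiss transition for the Wilson gauge action at weak coupling, with either of the two standard lattice Dirac operators. The framework is the combination of chessboard estimates and the Peierls argument (\cite{FL}, \cite{FILS}). We apply it to large blocks, which are suppressed by their excess free energy, as in the work of Biskup, Chayes and Kivelson (\cite{BCK}). Reflection positivity of lattice gauge theories with fermions is known (\cite{OS}, \cite{SS}). We include a short proof of the version that we need.

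Three further arguments are specific to the problem. First, we avoid perturbation theory for the gluons. An elementary inequality shows that the quark free energy by itself selects central Polyakov loops. It is then enough to know that the gluons do not oppose this choice, and we obtain this from positivity under time reflection, which also plays a role in \cite{BS}. Second, the inverse of a massless Dirac operator has no deterministic bound. We dominate its matrix elements by ratios of determinants with locally increased mass, to which the chessboard estimate applies. Third, $\theta$ does not multiply a term of the action, so the usual convexity argument leading from long range order to a cusp is not available. We use a differential inequality in $\theta$ instead, which also bounds the width of the transition in finite volume.

The next subsection defines the model and states the theorem. Section \ref{sec_form} sets up the chessboard estimates and treats quarks in a flat gauge field. Section \ref{sec_est} estimates the determinant, the partition function and the local density. The theorem is proved in Section \ref{sec_proof}. Appendix \ref{app} contains the Peierls lemma, and a table of notation follows it.

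\subsection{The model and the main results}\label{subsec_model}

Let $d\ge2$, $N\ge2$, $N_f\ge1$. For even integers $n\ge2$ and $L\ge4$ set
$$
\G:=(\Z/L\Z)^d,\qquad \Lambda:=(\Z/n\Z)\times\G .
$$
The temperature in lattice units is $T=1/n$. Points of $\Lambda$ are written $\xi=(x_0,x)$, and $e_0,\dots,e_d$ are the unit vectors. A gauge field $U$ assigns $U_{\xi,\mu}\in SU(N)$ to the link from $\xi$ to $\xi+e_\mu$. We write $dU$ for the product of normalized Haar measures and $U_p$ for the ordered product around a plaquette $p$. The action and the Polyakov loop are
$$
S(U):=\sum_p\re\Tr(1-U_p),\qquad
P_x:=U_{(0,x),0}U_{(1,x),0}\cdots U_{(n-1,x),0}.
$$
The symbol $\|\cdot\|$ denotes the operator norm, and $z:=e^{-2\pi i/N}$.

The quark field belongs to $\ell^2(\Lambda;\C^N\otimes\C^s)$. For $\theta\in\R$ define unitary operators by
\begin{align*}
(T_0\psi)(\xi)&:=e^{i(\pi+\theta)/n}U_{\xi,0}\psi(\xi+e_0),\\
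(T_j\psi)(\xi)&:=\pm U_{\xi,j}\psi(\xi+e_j)\qquad(j=1,\dots,d),
\end{align*}
where the minus sign is taken exactly when $x_j=L-1$. Thus the quarks are antiperiodic in all directions and have chemical potential $i\theta T$. With $K_\mu:=(T_\mu+T_\mu^{-1})/2$ and $J_\mu:=(T_\mu-T_\mu^{-1})/(2i)$ the Dirac operator is
$$
D=D_\theta(U):=r\sum_{\mu=0}^d(1-K_\mu)+i\sum_{\mu=0}^d\gamma_\mu J_\mu .
$$
We treat two cases together.
\begin{itemize}
\item \emph{Wilson quarks.} Here $r=1$, $s=2^{\lfloor d/2\rfloor+1}$, and $\gamma_0,\dots,\gamma_d,\gamma_*$ are anticommuting hermitian unitary $s\times s$ matrices.
\item \emph{Staggered quarks.} Here $r=0$, $s=1$, and $\gamma_\mu$, $\gamma_*$ are multiplication by $(-1)^{x_0+\dots+x_{\mu-1}}$, $(-1)^{x_0+\dots+x_d}$ respectively.
\end{itemize}
For masses $m_1,\dots,m_{N_f}\ge0$ set
$$
F_\theta(U):=\prod_{f=1}^{N_f}\det(D_\theta(U)+m_f),\qquad
Z_L(\theta):=\int F_\theta(U)e^{-\beta S(U)}dU .
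$$
The parameter $\beta>0$ is the inverse gauge coupling. Let $\overline U$ be the complex conjugate of $U$, and let $U^z$ be obtained from $U$ by multiplying all $U_{(n-1,x),0}$ by $z$. Both maps preserve $S$ and $dU$.

\begin{lemma}\label{lem_sym}
\begin{enumerate}[(i)]
\item $D+D^*\ge0$, and $\det(D+a)\ge0$ for every function $a:\G\to[0,\infty)$.
\item $F_{\theta+2\pi/N}(U^z)=F_\theta(U)=F_{-\theta}(\overline U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The hermitian part of $D$ is $r\sum_\mu(1-K_\mu)\ge0$. Since $\gamma_*D\gamma_*=D^*$, the determinant of $D+a+t$ is real for real $t$. It has no zero for $t>0$ and is positive for large $t$.

(ii): Conjugation by a phase depending only on $x_0$ moves scalar phases from one layer of temporal links to another. Hence only their product around the time circle matters, which gives the first equality. The second follows by complex conjugation, once we know that the Wilson matrices $(\overline{\gamma_\mu})$ are unitarily equivalent to $(\gamma_\mu)$. A non-empty product of distinct $\gamma_\mu$ anticommutes with one of its factors or with $\gamma_*$, so it is traceless. The finite group generated by the $\gamma_\mu$ therefore has a real character, and the equivalence follows.
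\end{proof}

Thus $Z_L$ is even and has period $2\pi/N$. It is positive, because $F_\theta>0$ at $U\equiv1$ for $|\theta|\le\pi/N$ by Lemma \ref{lem_flat} below. We set $p_L(\theta):=L^{-d}\log Z_L(\theta)$, so that $p_L'$ is the quark density up to a factor $i$. The expectation in the probability measure $Z_L(\theta)^{-1}F_\theta e^{-\beta S}dU$ is denoted by $\la\cdot\ra_\theta$. At $\theta=\pi/N$ this measure is invariant under $U\mapsto(\overline U)^z$, which sends $P_x$ to $z\overline{P_x}$ and reverses the sign of
$$
O_x:=\frac{\im(e^{i\pi/N}\Tr P_x)}{N\sin(\pi/N)} .
$$

We will compare $p_L$ with the pressure of free quarks. For $k\in[-\pi,\pi]^d$ write $|\sin k|^2:=\sum_j\sin^2k_j$. Define $E_m(k)\ge0$ and a multiplicity $w$ by
\begin{align*}
&\cosh E_m=1+\frac{(b-1)^2+|\sin k|^2}{2b},\quad w=\frac s2&&\text{(Wilson)},\\
&\sinh^2E_m=m^2+|\sin k|^2,\quad w=1&&\text{(staggered)},
\end{align*}
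where $b:=1+m+\sum_j(1-\cos k_j)$. Then set
\begin{equation}\label{eq_g}
g(\varphi):=w\sum_{f=1}^{N_f}\int_{[-\pi,\pi]^d}\frac{dk}{(2\pi)^d}
\log\frac{\cosh(nE_{m_f}(k))+\cos\varphi}{\cosh(nE_{m_f}(k))+1}.
\end{equation}

\begin{theorem}\label{thm}
For every $M>0$ there is $c_*>0$, depending only on $d,N,N_f,M$, with the following property. For every $\eps\in(0,c_*)$ there is a constant $C_\eps$, depending only on $d,N,N_f,M,\eps$, such that if
\begin{equation}\label{eq_hyp}
\min_f m_f\le\frac Mn,\qquad \beta\ge C_\eps\, n^{2(d+1)(d+4)+4},
\end{equation}
then the statements below hold for $L\in L_0\N$. Here $L_0$ is an even integer independent of $\beta$ and of the masses.
\begin{enumerate}[(i)]
\item The limit $p(\theta):=\lim_{L\to\infty}p_L(\theta)$ exists for all $\theta\in\R$. For $\theta,\theta'\in[-\pi/N,\pi/N]$,
$$
\big|p(\theta)-p(\theta')-N(g(\theta)-g(\theta'))\big|\le\eps n^{-d}|\theta-\theta'| .
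$$
\item For $|t|\le\pi/(3N)$,
$$
p\Big(\frac\pi N+t\Big)\ge p\Big(\frac\pi N\Big)+c_*n^{-d}|t| .
$$
In particular $p$ is not differentiable at any odd multiple of $\pi/N$.
\item If $|\theta|\le\pi/N-C_\eps(n/L)^d$, then for all $x\in\G$
$$
|p_L'(\theta)-Ng'(\theta)|\le\eps n^{-d},\quad
\la\|P_x-1\|\ra_\theta\le\eps,\quad
\la\|P_x-z\|\ra_{\theta+2\pi/N}\le\eps .
$$
\item For all $x,y\in\G$, we have $\la O_x\ra_{\pi/N}=0$ and $\la O_xO_y\ra_{\pi/N}\ge1-\eps$.
\item Every complex neighborhood of $\pi/N$ contains a zero of the entire function $Z_L$ for all sufficiently large $L$.
\end{enumerate}
\end{theorem}

\begin{remark}
The first condition in \eqref{eq_hyp} says that the lightest mass is at most $MT$. Since $M$ is arbitrary, the transition occurs at sufficiently weak coupling for every even $n$ and all finite masses. The threshold is uniform in the limit of zero masses. The case $d=N=3$ is lattice QCD, for example with $2+1$ Wilson flavors.
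\end{remark}

\begin{remark}
The estimates are uniform in $n$ in units of $T^d$. Let $d=3$, and let $n\to\infty$ with $n\max_fm_f\to0$. After the substitution $k\to k/n$ near the zeros of $E_0$, dominated convergence gives, for $|\theta|<\pi$,
$$
n^3g'(\theta)\to-\frac{N_F}{\pi^2}\int_0^\infty\frac{k^2\sin\theta\,dk}{\cosh k+\cos\theta}
=-\frac{N_F}{3}\,\theta\Big(1-\frac{\theta^2}{\pi^2}\Big).
$$
Here $N_F=N_f$ for Wilson quarks and $N_F=4N_f$ for staggered quarks. If also $\eps\to0$, the jump of the density divided by $T^3$ therefore tends to $\frac{2\pi}3N_F(1-N^{-2})$. This is the value given by continuum perturbation theory at leading order.
\end{remark}

\begin{remark}
We should state what is not proved. Asymptotic freedom suggests that for $d=3$ the true threshold in $\beta$ grows like $\log n$. Our threshold is a power of $n$, which we have not optimized, and so we do not reach the continuum limit at fixed physical temperature. We do not study the end point of the transition line, and we do not exclude other singularities that are small enough to be compatible with (i). Rooted determinants and improved actions are not covered, because the proof uses reflection positivity.
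\end{remark}

\section{Formulation}\label{sec_form}

By Lemma \ref{lem_sym} it suffices to consider $\theta\in[0,\pi/N]$. We assume this from now on and often omit $\theta$ and $L$ from the notation. The letters $c,C$ denote positive constants depending only on $d,N,N_f,M$. A link or a plaquette lies \emph{over} $B\subset\G$ if all its vertices belong to $(\Z/n\Z)\times B$.

\subsection{Chessboard estimates}

The staggered signs and the antiperiodic boundary conditions can be regarded as signs on the links of $\Lambda$. Suppose that two such sign fields have the same product around each plaquette and around each axis of the torus. Then the corresponding Dirac operators are conjugate by a function $\Lambda\to\{1,-1\}$. In particular the model is invariant under all spatial translations.

We introduce an auxiliary variable $a\in\{0,1\}^\G$ and set
$$
F_a(U):=\prod_f\det(D+m_f+a),\qquad
\cZ(h):=\sum_a\int h(U,a)F_a(U)e^{-\beta S(U)}dU .
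$$
We also need the pure gauge measure $\Q:=\ZYM^{-1}e^{-\beta S}dU$, where $\ZYM:=\int e^{-\beta S}dU$.

Let $\ell\in\N$ be such that $2\ell$ divides $L$. The \emph{blocks} are the translates of $\{0,\dots,\ell-1\}^d$ by $\ell\Z^d$. They form a partition of $\G$, and any translate of this partition may be used as well. If $h$ depends only on the variables over one block, $h^\#$ denotes the product of its $(L/\ell)^d$ copies obtained by successive reflections in the planes between blocks. If an event $E$ depends only on the links over the closed cube $\{0,\dots,\ell\}^d$, then $E^\#$ denotes the intersection of its $(L/\ell)^d$ copies obtained by reflections in the planes $x_j\in\ell\Z$.

\begin{lemma}\label{lem_chess}
\begin{enumerate}[(i)]
\item For each block $B$ let $h_B\ge0$ be a bounded gauge invariant function of $a|_B$ and of the links over $B$. Then
$$
\cZ\Big(\prod_Bh_B\Big)\le\prod_B\cZ(h_B^\#)^{(\ell/L)^d}.
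$$
\item $\Q(E)\le\Q(E^\#)^{(\ell/L)^d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The chessboard theorem (\cite[Theorem 4.1]{FILS}, see also \cite[Section 5]{B}) states that these inequalities hold for any translation invariant weight which is reflection positive for the reflections involved. Its proof applies the Cauchy--Schwarz inequality only to products of block functions. In (i) it is therefore enough to check positivity on gauge invariant functions. In (ii) positivity holds because, given the links in the reflection planes, the two halves are independent and their laws are mirror images of each other.

For (i) consider $\vartheta:x_j\mapsto-1-x_j$, and put $\G_+:=\{0\le x_j<L/2\}$. The links joining the two halves have no common vertices, so we may fix them to $1$ by gauge invariance. Let $(U,a)$ denote the variables over $\G_+$, and $(U',a')$ the mirror image of the remaining variables. We must show that the weight is a positive semidefinite kernel in $(U,a)$ and $(U',a')$. Products of such kernels are positive semidefinite, so we may treat each factor separately.

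The plaquettes inside the halves give a factor of the form $h(U)h(U')$. Up to a constant, the other plaquettes give factors $\exp(\beta\re\Tr(U_eU_e'^*))$. These are exponentials of real inner products, hence positive semidefinite.

For the determinant we identify functions over the two halves by $\psi(\vartheta\xi)=\gamma_j\psi(\xi)$. In the staggered case we first pass to the equivalent signs in which the coordinate $x_j$ comes first. Then $\gamma_j=1$, and every other $\gamma_\mu$ is odd under $\vartheta$. In both cases the identification preserves each $K_\mu$ and reverses the sign of each $\gamma_\mu J_\mu$. Therefore $D+m_f+a$ takes the form
$$
\begin{pmatrix}A&H_+\\-H_-&A'^*\end{pmatrix},
$$
where $A=A(U,a)$ is its compression to the half over $\G_+$, and $A'=A(U',a')$. The coefficients of $T_j$ and $T_j^{-1}$ in $D$ are $(\gamma_j-r)/2$ and $-(\gamma_j+r)/2$. Taking the antiperiodic sign into account, we find
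$$
H_\pm=\frac{1\pm r\gamma_j}2\,1_{x_j=0}+\frac{1\mp r\gamma_j}2\,1_{x_j=L/2-1}\ \ge0 .
$$
For invertible $A,A'$ put $V:=H_-^{1/2}A^{-1}H_+^{1/2}$, and define $V'$ likewise. By the Schur complement and Cauchy--Binet formulas the determinant equals
$$
\det A\,\overline{\det A'}\,\det(1+V'^*V)
=\sum_{|I|=|I'|}(\det A\det V_{I,I'})\,\overline{(\det A'\det V'_{I,I'})},
$$
where the sum runs over all square submatrices, the empty one included. This kernel is positive semidefinite, and the property extends to all $A,A'$ by continuity.
\end{proof}

\subsection{Quarks in a flat gauge field}

The commutators $[T_\mu^{\pm1},T_\nu^{\pm1}]$ have norm at most $\max_p\|U_p-1\|$. Expanding the product and using the anticommutation rules, we obtain for both kinds of quarks
\begin{equation}\label{eq_square}
(D+m)^*(D+m)=\Big(m+r\sum_\mu(1-K_\mu)\Big)^2+\sum_\mu J_\mu^2+\mathcal E,
\qquad\|\mathcal E\|\le C\max_p\|U_p-1\| .
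\end{equation}
Indeed, each term of $\mathcal E$ contains one such commutator, and no term contains $m$.

For $P\in SU(N)$ let $U^P$ be the field which equals $P$ on the temporal links starting at $x_0=n-1$, and $1$ on all other links. We denote the eigenvalues of $P$ by $e^{i\alpha_1},\dots,e^{i\alpha_N}$. Set
\begin{align*}
&\sigma_m(k_0,k):=\bigg(\Big(m+r\sum_{\mu=0}^d(1-\cos k_\mu)\Big)^2+\sum_{\mu=0}^d\sin^2k_\mu\bigg)^{1/2},\\
&\Phi(P):=s\sum_f\sum_{j=1}^N\sum_{l=0}^{n-1}\int_{[-\pi,\pi]^d}\frac{dk}{(2\pi)^d}
\log\sigma_{m_f}\Big(\frac{\pi+\theta+\alpha_j+2\pi l}n,k\Big).
\end{align*}

\begin{lemma}\label{lem_flat}
\begin{enumerate}[(i)]
\item The singular values of $D(U^P)+m$ are $\sigma_m(k_0,k)$, each counted $s$ times. Here $k_0=(\pi+\theta+\alpha_j+2\pi l)/n$ with $1\le j\le N$, $0\le l<n$, and $k$ runs over $\frac\pi L(2\Z+1)^d$ modulo $2\pi$.
\item Let $U$ be any gauge field such that all eigenvalues of all $e^{i\theta}P_x$ have arguments in $[-3\pi/4,3\pi/4]$. Then $J_0^2\ge(2n)^{-2}$.
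\item $\Phi(P)-\sum_jg(\theta+\alpha_j)$ is independent of $P$ and $\theta$.
\item $\Phi(P)\ge sNn\sum_f\log(1+m_f)-Cn$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $U$ the operator $T_0$ acts within the time line over each $x$. Its eigenvalues there are $e^{ik_0}$, with $k_0$ as in (i) for $P=P_x$. For $U=U^P$ the $T_\mu$ commute, so (i) follows from \eqref{eq_square}. Under the assumption of (ii), $k_0$ has distance at least $\pi/(4n)$ from $\pi\Z$, because $n$ is even. Hence $|\sin k_0|\ge1/(2n)$.

We have $\sigma_m^2=2b(\cosh E_m-\cos k_0)$ for Wilson quarks and $\sigma_m^2=(\cosh2E_m-\cos2k_0)/2$ for staggered quarks. Claim (iii) follows from the identity
$$
\prod_{l=0}^{n-1}2\Big(\cosh E-\cos\frac{\pi+\varphi+2\pi l}n\Big)=2(\cosh nE+\cos\varphi).
$$
In the staggered case it is used twice, with $n/2$ and $2E_m$ in place of $n$ and $E$. Claim (iv) follows from $\sigma_m\ge\max\{m,|\sin k_1|\}\ge(1+m)|\sin k_1|/2$.
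\end{proof}

Put $\theta_1:=2\pi/(3N)$, and define a set of central elements by
$$
\cC_\theta:=\{1\}\quad(0\le\theta<\theta_1),\qquad
\cC_\theta:=\{1,z\}\quad(\theta_1\le\theta\le\pi/N).
$$
Note that $|\arg(e^{i\theta}\zeta)|\le2\pi/3$ for all $\zeta\in\cC_\theta$.

\begin{lemma}\label{lem_g}
\begin{enumerate}[(i)]
\item $|g'(\varphi)|+|g''(\varphi)|\le Cn^{-d}$ and $\varphi g'(\varphi)\le0$ for $|\varphi|\le3\pi/4$.
\item There is $c_*=c_*(d,N,N_f,M)>0$ such that $-Ng'\ge2c_*n^{-d}$ on $[\theta_1,\pi/N]$.
\item For every $\delta>0$ there is $\Delta>0$, depending only on $\delta,d,N,N_f,M$, such that
$$
\dist(P,\cC_\theta)\ge\delta\quad\Longrightarrow\quad\Phi(P)\le\Phi(1)-\Delta n^{-d}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The definitions give $E_m(k)\ge c|\sin k|$ uniformly in $m\ge0$. In the Wilson case one checks this separately for $b\le2$ and $b\ge2$. Thus $\int e^{-nE_m}dk\le Cn^{-d}$. Since $\cosh t+\cos\varphi\ge ce^t$ for $t\ge0$ and $|\varphi|\le3\pi/4$, the claim follows by differentiating \eqref{eq_g}.

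(ii): Let $m\le M/n$ be the lightest mass. Then
\begin{equation}\label{eq_window}
c\le nE_m(k)\le C\qquad\text{for }k\in\Big[\frac1{2n},\frac1n\Big]^d .
\end{equation}
These momenta contribute at least $cn^{-d}$ to $-g'$, and all other contributions are non-negative.

(iii): Fix $\lambda>1$. We maximize $\prod_j(\lambda+\cos\varphi_j)$ subject to $\sum_j\varphi_j\equiv N\theta$ modulo $2\pi$. If two of the angles are varied with their sum fixed, their factors give
$$
(\lambda+\cos(v+u))(\lambda+\cos(v-u))=\lambda^2-\sin^2v+2\lambda\cos v\cos u+\cos^2u .
$$
This is strictly convex in $\cos u$, so a maximum requires $\cos u=\pm1$. Thus at a maximum all $\varphi_j$ coincide modulo $2\pi$. Their common value is a point of $\theta+\frac{2\pi}N\Z$ closest to $2\pi\Z$. It follows that
$$
N\log(\lambda+\cos\theta)-\sum_j\log(\lambda+\cos(\theta+\alpha_j))\ge0,
$$
with equality only if $P=1$, or if $\theta=\pi/N$ and $P=z$.

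The left-hand side is continuous in $(\lambda,\theta,P)$. The closure of $\{(\theta,P):\dist(P,\cC_\theta)\ge\delta\}$ is compact and contains no point of equality. On this set the left-hand side therefore has a positive lower bound, uniformly for $\lambda$ in a compact subset of $(1,\infty)$. We put $\lambda=\cosh nE_{m_f}(k)$, integrate, and use Lemma \ref{lem_flat} (iii) and \eqref{eq_window}.
\end{proof}

The condition $\min_fm_f\le M/n$ enters the proof only through (ii) and (iii) of this lemma.

\section{Estimation of the quark determinant}\label{sec_est}

\subsection{Preliminaries}

We take $0<\delta<\min\{1/6,|1-z|/4\}$ and then an integer $\kappa$. We always assume that $\kappa$ is large enough, depending only on $\delta,d,N,N_f,M$. Set
\begin{equation}\label{eq_par}
\ell:=\kappa^2n^{2d+2},\qquad\eta:=\frac1{n\ell^2},\qquad\tau:=\ell^{-1/2},\qquad L_0:=4\ell .
\end{equation}
Note that $\ell$ is even and that $n\tau=\kappa^{-1}n^{-d}$. We assume $L\in L_0\N$ and
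\begin{equation}\label{eq_beta}
\beta\ge3,\qquad\beta\eta^2\ge\kappa n\ell^d\log\beta .
\end{equation}
A cube in $\G$ is called \emph{smooth} if $\|U_p-1\|\le\eta$ for all plaquettes over it, and \emph{rough} otherwise.

\begin{lemma}\label{lem_gauge}
Let $B$ be a smooth cube with at most $\ell+1$ sites per side, and let $y\in B$. After a gauge transformation supported over $B$, which leaves $P_y$ unchanged, we have $\|U_e-U^{P_y}_e\|\le C/\ell$ for all links $e$ over $B$, and $\|P_x-P_y\|\le d/\ell$ for all $x\in B$.
\end{lemma}

\begin{proof}
In the slice $x_0=0$ join $y$ to each $x\in B$ by changing the coordinates in their natural order. We gauge the links of the resulting tree to $1$. Every other link of this slice closes a loop bounding a strip of at most $d\ell$ plaquettes, so it is within $d\ell\eta$ of $1$.

Next we gauge the temporal links starting at $x_0=0,\dots,n-2$ to $1$. Corresponding spatial links in successive slices now differ by at most $\eta$. Hence all spatial links are within $(d\ell+n)\eta$ of $1$. The last temporal link over $x$ equals $P_x$. If $x,x'$ are adjacent in the tree, the plaquette between the slices $n-1$ and $0$ gives $\|P_x-P_{x'}\|\le n\eta$. Thus $\|P_x-P_y\|\le d\ell n\eta=d/\ell$.
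\end{proof}

\subsection{The determinant on smooth fields}

\begin{lemma}\label{lem_det}
\begin{enumerate}[(i)]
\item For all $U$ and $a$, $\ \log F_a(U)\le L^d(\Phi(1)+Cn)$.
\item Suppose that all blocks are smooth and that $a$ is non-zero on at most one site of each block. Then for any choice of sites $y_B\in B$,
$$
\log F_a(U)\le\ell^d\sum_B\Phi(P_{y_B})+C\kappa^{-1}n^{-d}L^d .
$$
\item Suppose that $\|U_p-1\|\le\eta$ for all plaquettes of $\Lambda$ and that $\|P_x-1\|\le2/\kappa$ for all $x\in\G$. Then
$$
\log F_\theta(U)\ge L^d(\Phi(1)-C\kappa^{-1}n^{-d}).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i): This follows from $\|D+m_f+a\|\le C(1+m_f)$ and Lemma \ref{lem_flat} (iv).

(ii): For a square matrix $X$ set
$$
\cL(X):=\tfrac12\log\det(X^*X+\tau^2)\ge\log|\det X| .
$$
The derivative of $\cL$ in the direction $X'$ is $\re\Tr((X^*X+\tau^2)^{-1}X^*X')$. Hence $\cL$ is Lipschitz in the trace norm with constant $1/(2\tau)$.

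We apply Lemma \ref{lem_gauge} in every block. Let $D_B$ be the Dirac operator of the field $U^{P_{y_B}}$ on the block $B$, closed up to a torus of side $\ell$. Then $D+a-\bigoplus_BD_B$ has trace norm at most $CnL^d/\ell$. Indeed, each link over a block contributes at most $C/\ell$. The links between blocks, the closing links and $a$ give at most $CnL^d/\ell$ bounded matrix elements.

We evaluate $\cL(D_B+m_f)$ by Lemma \ref{lem_flat} (i). The function $k\mapsto\log(\sigma_m^2+\tau^2)$ is Lipschitz with constant $C/\tau$, uniformly in $m$. Replacing the momentum sum by an integral thus costs at most $Cn\ell^d/(\tau\ell)$ per block. Finally, removing $\tau$ from the integral costs at most $Cn\ell^d\tau$ per block, since $\sigma_m^2\ge\sin^2k_1$ and
$$
\int_{-\pi}^\pi\log\Big(1+\frac{\tau^2}{\sin^2k_1}\Big)\frac{dk_1}{2\pi}=2\operatorname{arsinh}\tau\le2\tau .
$$
As $1/(\tau\ell)=\tau$, we have shown that
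\begin{equation}\label{eq_two}
\Big|\sum_f\cL(D+m_f+a)-\ell^d\sum_B\Phi(P_{y_B})\Big|\le Cn\tau L^d=C\kappa^{-1}n^{-d}L^d ,
\end{equation}
which implies (ii).

(iii): The eigenvalues of $e^{i\theta}P_x$ have arguments of modulus at most $\pi/2+\pi/\kappa\le3\pi/4$. By \eqref{eq_square} and Lemma \ref{lem_flat} (ii),
$$
(D+m_f)^*(D+m_f)\ge\frac1{4n^2}-C\eta\ge\frac1{8n^2}.
$$
Therefore
$$
\cL(D+m_f)-\log\det(D+m_f)\le CnL^d\tau^2n^2\le Cn\tau L^d .
$$
Moreover $|\Phi(P_x)-\Phi(1)|\le C\kappa^{-1}n^{-d}$ by Lemma \ref{lem_g} (i). The claim now follows from \eqref{eq_two} with $a=0$.
\end{proof}

\subsection{Lower bound on the partition function}

Restricting every link to a ball of radius $\beta^{-1/2}$ around $1$ gives $\ZYM\ge\beta^{-CnL^d}$. Also $\re\Tr(1-U_p)\ge\frac12\|U_p-1\|^2$. Hence by \eqref{eq_beta}
\begin{align}\label{eq_rough}
&\Q\big(\|U_p-1\|>\eta\text{ for at least }2^{-d}(L/\ell)^d\text{ plaquettes}\big)\\
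&\qquad\le\exp\big(-2^{-d-1}\beta\eta^2(L/\ell)^d+CnL^d\log\beta\big)\le e^{-c\kappa nL^d}.\notag
\end{align}
The next proposition replaces the computation of the gluonic effective potential.

\begin{proposition}\label{prop_lower}
$Z\ge\ZYM\exp\big(L^d(\Phi(1)-C\kappa^{-1}n^{-d})\big)$.
\end{proposition}

\begin{proof}
Let $y$ be the origin of $\G$. Write $P_y=W_+W_-^{-1}$, where
$$
W_+:=U_{(0,y),0}\cdots U_{(n/2-1,y),0},\qquad
W_-:=U_{(n-1,y),0}^{-1}\cdots U_{(n/2,y),0}^{-1}.
$$
We condition $\Q$ on the spatial links of the slices $x_0=0$ and $x_0=n/2$. The two halves of the time circle are then independent, and the reflection $x_0\mapsto-x_0$ exchanges $W_+$ and $W_-$. So $W_+$ and $W_-$ are conditionally independent and identically distributed.

Divide $SU(N)$ into at most $C\kappa^{N^2}$ sets of diameter at most $1/\kappa$. By the Cauchy--Schwarz inequality, $W_+$ and $W_-$ fall into the same set with probability at least $c\kappa^{-N^2}$. Thus
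$$
\Q(\|P_y-1\|\le1/\kappa)\ge c\kappa^{-N^2}.
$$

Each plaquette lies over at most $2^d$ of the reflected copies of the closed cube $\{0,\dots,\ell\}^d$. By Lemma \ref{lem_chess} (ii) and \eqref{eq_rough}, this cube is rough with $\Q$-probability at most $e^{-c\kappa}$. Let $E$ be the event that it is smooth and that $\|P_x-1\|\le2/\kappa$ at all its sites. By Lemma \ref{lem_gauge},
$$
\Q(E)\ge c\kappa^{-N^2}-e^{-c\kappa}\ge e^{-\kappa}.
$$
We now read Lemma \ref{lem_chess} (ii) as a lower bound:
$$
\Q(E^\#)\ge e^{-\kappa(L/\ell)^d}\ge e^{-\kappa^{-1}n^{-d}L^d}.
$$
The closed cubes cover all plaquettes, so Lemma \ref{lem_det} (iii) applies on $E^\#$. Since $F_\theta\ge0$ elsewhere, the claim follows.
\end{proof}

\subsection{Bad blocks and the quark propagator}

A cube with $\ell$ sites per side is called \emph{good} if it is smooth and $\dist(P_x,\cC_\theta)\le\delta$ at all its sites. Otherwise it is \emph{bad}. For $Y\subset\G$ let $\Pi_Y$ be the projection onto quark fields supported over $Y$, and write $\Pi_x:=\Pi_{\{x\}}$. On the event $F_\theta>0$, which has probability one, set
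$$
G_f:=(D+m_f)^{-1},\qquad R_Y:=\prod_f\frac{\det(D+m_f+\Pi_Y)}{\det(D+m_f)} .
$$

\begin{lemma}\label{lem_R}
$R_Y\ge1$, and $\|\Pi_YG_f\Pi_Y\|\le R_Y$ for every $f$.
\end{lemma}

\begin{proof}
Let $X$ be the compression of $G_f$ to the range of $\Pi_Y$. The factor of $R_Y$ belonging to $f$ equals $\det(1+X)$, and it is non-negative by Lemma \ref{lem_sym}. Since $D+D^*\ge0$, we have $X+X^*\ge0$, and so $(1+X)^*(1+X)\ge1+X^*X$. Thus all singular values of $1+X$ are at least $1$, and the largest is at least $\|X\|$.
\end{proof}

\begin{proposition}\label{prop_bad}
\begin{enumerate}[(i)]
\item Any $j$ distinct blocks of one partition are all bad with probability at most $(2e^{-\ell})^j$.
\item $\la1_{B\text{ is bad}}\,R_{\{x\}}\ra\le2e^{-\ell}$ for every block $B$ and every $x\in B$.
\item $\la R_{\{x,y\}}\ra\le e^{Cn}$ for all $x,y\in\G$. This bound needs no upper bound on the masses.
\end{enumerate}
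\end{proposition}

\begin{proof}
A bad block is either rough, or smooth and bad. Let $h$ be the indicator of one of these two events, multiplied by $1_{a|_B=a^0}$, where $a^0$ is $0$ or the indicator of one site. We use Proposition \ref{prop_lower} to bound $Z$ from below. In the rough case, Lemma \ref{lem_det} (i) and \eqref{eq_rough} give
$$
\cZ(h^\#)/Z\le\exp\big(-(c\kappa-C)nL^d\big).
$$
In the other case every block is smooth and contains a site $y_B$ with $\dist(P_{y_B},\cC_\theta)>\delta$. Lemma \ref{lem_det} (ii) and Lemma \ref{lem_g} (iii) give
$$
\cZ(h^\#)/Z\le\exp\big(-(\Delta-C/\kappa)n^{-d}L^d\big)\le\exp(-\kappa^{-1}n^{-d}L^d).
$$
Since $\kappa^{-1}(\ell/n)^d\ge\ell$, in both cases $(\cZ(h^\#)/Z)^{(\ell/L)^d}\le e^{-\ell}$. On the remaining blocks we put the function $h=1_{a|_B=0}$, for which $\cZ(h^\#)=Z$. Claims (i) and (ii) now follow from Lemma \ref{lem_chess} (i).

For (iii) we apply Lemma \ref{lem_chess} (i) with blocks consisting of single sites. It bounds $\la R_Y\ra$ by $(\cZ(1_{a\equiv1})/Z)^{|Y|/L^d}$. By Lemma \ref{lem_det} (i) and Proposition \ref{prop_lower} this is at most $e^{Cn|Y|}$. Neither of these two results uses Lemma \ref{lem_g} (ii) or (iii).
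\end{proof}

\subsection{The local density}

Define the local density and the local phase by
$$
\rho_x:=\sum_f\re\Tr\big(\Pi_x(\partial_\theta D)G_f\big),\qquad
\omega_x:=1_{\|P_x-1\|\le\delta}-1_{\|P_x-z\|\le\delta}.
$$
We have $\partial_\theta F_\theta=F_\theta\sum_x\rho_x$ where $F_\theta>0$. Where $F_\theta=0$ its derivative vanishes too, because $F_\theta\ge0$ for all real $\theta$. Hence, for every bounded function $h(U)$ independent of $\theta$,
\begin{equation}\label{eq_der}
p_L'(\theta)=\la\rho_x\ra_\theta,\qquad
\frac d{d\theta}\la h\ra_\theta=\sum_x\big(\la h\rho_x\ra_\theta-\la h\ra_\theta\la\rho_x\ra_\theta\big).
\end{equation}
The densities of free quarks in the two phases are
$$
\nu(1):=Ng'(\theta),\qquad\nu(-1):=Ng'(\theta-2\pi/N).
$$
We use the second definition only for $\theta\ge\theta_1$. For $\theta<\theta_1$ we put $\nu(-1):=0$, and we always put $\nu(0):=0$. Then $|\nu|\le Cn^{-d}$.

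\begin{proposition}\label{prop_rho}
$\la|\rho_x-\nu(\omega_x)|\ra\le C\delta n^{-d}$.
\end{proposition}

\begin{proof}
The operator $\partial_\theta D$ commutes with $\Pi_x$ and has norm at most $C/n$, and $\Pi_x$ has rank $sNn$. So $|\rho_x|\le CR_{\{x\}}$ by Lemma \ref{lem_R}. Let $B$ be a cube with $\ell$ sites per side, having $x$ as one of its central sites. By Proposition \ref{prop_bad} (ii), the event that $B$ is bad contributes at most $Ce^{-\ell}$.

Suppose that $B$ is good, and put $P:=P_x$. We use the gauge of Lemma \ref{lem_gauge}. Let $U'$ be equal to $U$ on the links over $B$ and to $U^P$ elsewhere. We compare successively $\nu(\omega_x)$, $\rho_x(U^P)$, $\rho_x(U')$ and $\rho_x(U)$.

The angles $\theta+\alpha_j$ lie within $\pi\delta/2$ of $\theta$ if $\omega_x=1$, and of $\theta-2\pi/N$ if $\omega_x=-1$. The second case occurs only for $\theta\ge\theta_1$. So these angles belong to $[-3\pi/4,3\pi/4]$, and $\sigma_{m_f}\ge1/(2n)$ at the relevant frequencies. By translation invariance $\rho_x(U^P)=L^{-d}\partial_\theta\log F_\theta(U^P)$. This is a Riemann sum for $\partial_\theta\Phi(P)=\sum_jg'(\theta+\alpha_j)$. The second derivatives of $\log\sigma_{m_f}$ are bounded by $Cn^2$, so the error of the Riemann sum is at most $Cn^2/L$. With Lemma \ref{lem_g} (i) we obtain
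$$
|\rho_x(U^P)-\nu(\omega_x)|\le C\delta n^{-d}+Cn^2/\ell .
$$

Next, $\|(D(U^P)+m_f)^{-1}\|\le2n$ and $\|D(U')-D(U^P)\|\le C/\ell$. Therefore $G_f':=(D(U')+m_f)^{-1}$ exists and has norm at most $4n$. The resolvent identity gives
$$
|\rho_x(U')-\rho_x(U^P)|\le Cn^2/\ell .
$$

For the last comparison we use the argument of Combes and Thomas (\cite{CT}). Let $|u-x|$ be the graph distance on $\G$. Conjugation by the function $u\mapsto e^{c|u-x|/n}$ changes $D(U')$ by at most $1/(8n)$ in norm if $c$ is small. Hence
$$
\|\Pi_xG_f'\Pi_u\|\le8n\,e^{-c|u-x|/n}.
$$
We have $G_f-G_f'=G_f'(D(U')-D(U))G_f$. The middle factor is bounded, has range one, and vanishes within distance $\ell/4$ of $x$. By Lemma \ref{lem_R},
$$
|\rho_x(U)-\rho_x(U')|\le Cn\sum_{u:\,|u-x|\ge\ell/4}e^{-c|u-x|/n}\sum_{v:\,|v-u|\le1}R_{\{v,x\}} .
$$
By Proposition \ref{prop_bad} (iii) the right-hand side has expectation at most $e^{Cn-c\ell/n}$. By \eqref{eq_par}, each of $e^{-\ell}$, $n^2/\ell$ and $e^{Cn-c\ell/n}$ is at most $\delta n^{-d}$ for large $\kappa$, uniformly in $n$.
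\end{proof}

\section{Proof of the theorem}\label{sec_proof}

\subsection{Long range order}

\begin{proposition}\label{prop_lro}
$\la1-\omega_x\omega_y\ra\le\delta$ for all $x,y\in\G$.
\end{proposition}

\begin{proof}
On a good cube $\omega$ is constant and non-zero. Indeed, if both signs occurred, Lemma \ref{lem_gauge} would give $|1-z|\le2\delta+d/\ell$, which is false.

Consider the cubes $\frac\ell2v+\{0,\dots,\ell-1\}^d$, indexed by $v\in(\Z/\frac{2L}\ell\Z)^d$. Neighboring cubes overlap. So $\omega_x\omega_y=1$ whenever a cube containing $x$ and a cube containing $y$ are joined by a nearest-neighbor path of good cubes. The cubes fall into $2^d$ partitions of $\G$, according to $v$ modulo $2$. Among any $j$ distinct cubes at least $2^{-d}j$ belong to one partition. By Proposition \ref{prop_bad} (i) the $j$ cubes are all bad with probability at most $u^j$, where $u:=(2e^{-\ell})^{2^{-d}}$. Lemma \ref{lem_peierls} now gives $\la1-\omega_x\omega_y\ra\le8du\le\delta$.
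\end{proof}

\subsection{Selection of the phase}

The preceding estimates allow an arbitrary mixture of the two phases. We now determine the mixture as a function of $\theta$.

\begin{proposition}\label{prop_sel}
If $\delta$ is sufficiently small, depending only on $d,N,N_f,M$, then
$$
\la1-\omega_x\ra_\theta\le C\delta\qquad\text{for }0\le\theta\le\frac\pi N-\frac C\delta\Big(\frac nL\Big)^d .
$$
\end{proposition}

\begin{proof}
For $\theta<\theta_1$ we have $\omega=1$ on every good cube, and Proposition \ref{prop_bad} (i) gives the claim. Let $\theta\in[\theta_1,\pi/N]$. Set
$$
\bar\omega:=L^{-d}\sum_x\omega_x,\quad\bar\rho:=L^{-d}\sum_x\rho_x,\quad
\chi:=\sgn\bar\omega,\quad q(\theta):=\la\chi\ra_\theta ,
$$
with $\sgn0=0$. The function $\chi$ does not depend on $\theta$. It is odd under $U\mapsto(\overline U)^z$, so $q(\pi/N)=0$. Since $|\chi-\bar\omega|\le1-\bar\omega^2$, Proposition \ref{prop_lro} implies
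\begin{equation}\label{eq_chi}
\la|\chi-\bar\omega|\ra\le\delta,\qquad\la\chi^2\ra\ge1-\delta,\qquad\la1-\omega_x^2\ra\le\delta .
\end{equation}

Write $\nu(\omega)=u\omega^2-v\omega$, where $u:=(\nu(1)+\nu(-1))/2$ and $v:=(\nu(-1)-\nu(1))/2$. By Lemma \ref{lem_g} we have $|u|,|v|\le Cn^{-d}$ and $v\ge c_*n^{-d}$. Proposition \ref{prop_rho} and \eqref{eq_chi} give
$$
\la|\bar\rho-u+v\chi|\ra\le C\delta n^{-d}.
$$
Inserting this into \eqref{eq_der}, we obtain, with a constant $C_1$ depending only on $d,N,N_f,M$,
$$
-q'(\theta)\ge L^d\big(v(\la\chi^2\ra-q^2)-C\delta n^{-d}\big)
\ge c_*\Big(\frac Ln\Big)^d(1-q^2-C_1\delta).
$$

Let $\delta<1/(2C_1)$ and $q_0:=(1-2C_1\delta)^{1/2}$. Then $-q'\ge c_*C_1\delta(L/n)^d$ whenever $|q|\le q_0$. As $\theta$ decreases from $\pi/N$, the function $q$ therefore increases from $0$ at least at this rate until it reaches $q_0$. It cannot fall below $q_0$ afterwards. Hence $q(\theta)\ge q_0$ for $\theta_1\le\theta\le\pi/N-(c_*C_1\delta)^{-1}(n/L)^d$. For these $\theta$, translation invariance and \eqref{eq_chi} give
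$$
\la\omega_x\ra=\la\bar\omega\ra\ge q_0-\delta\ge1-C\delta .\qedhere
$$
\end{proof}

\subsection{Existence of the infinite-volume limit}

\begin{proposition}\label{prop_lim}
The sequence $p_L(\theta)$ converges as $L\to\infty$ in $L_0\N$.
\end{proposition}

\begin{proof}
Let $p_L^{(t)}$ be the pressure with masses $m_f+t$. For $t>0$ we have $\partial_tp_L^{(t)}=\sum_f\la\Tr\Pi_xG_f\ra$, evaluated at these masses. By Lemma \ref{lem_R} and Proposition \ref{prop_bad} (iii), $|p_L^{(t)}-p_L|\le e^{Cn}t$ uniformly in $L$. So it suffices to prove that $p_L^{(t)}$ converges for each fixed $t>0$.

On the convex set of matrices $X$ with $X+X^*\ge0$ we have $\|(X+m_f+t)^{-1}\|\le1/t$. Hence $\log|\det(X+m_f+t)|$ is Lipschitz there in the trace norm, with constant $1/t$.

Fix an even $h<L$. In $\{0,\dots,L-1\}^d$ take the $\lfloor L/h\rfloor^d$ disjoint cubes of side $h$ with corners in $h\Z^d$. Replace $D$ by the direct sum of its compressions over these cubes, and by zero over the remaining sites. Remove from $S$ all plaquettes that do not lie over one of the cubes. This changes the logarithm of the integrand by at most $C'(L^d/h+hL^{d-1})$, where $C'$ is independent of $L$, $h$ and $U$. The new integral factorizes over the cubes, with identical factors. Therefore there are numbers $\tilde p_h$ and $C''$, independent of $L$ and with $C''$ independent of $h$, such that
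$$
|p_L^{(t)}-\tilde p_h|\le C''(1/h+h/L).
$$
Letting $L\to\infty$ and then $h\to\infty$ shows that $p_L^{(t)}$ is a Cauchy sequence.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $c_*$ be the constant of Lemma \ref{lem_g} (ii). Given $\eps$, we choose $\delta$ so small that Proposition \ref{prop_sel} applies and that all errors $C\delta$ below are at most $\eps$. We then choose $\kappa$. Put $\alpha:=2(d+1)(d+4)+4$. The second condition in \eqref{eq_beta} reads
$$
\frac\beta{\log\beta}\ge\kappa n^3\ell^{d+4}=\kappa^{2d+9}n^{\alpha-1}.
$$
Since $\log\beta\le\alpha\beta^{1/\alpha}$, condition \eqref{eq_beta} follows from \eqref{eq_hyp} if $C_\eps$ is large. We also take $C_\eps$ larger than the constant $C/\delta$ of Proposition \ref{prop_sel}.

(iii): Let $0\le\theta\le\pi/N-C_\eps(n/L)^d$. By Proposition \ref{prop_sel} the event $\omega_x\ne1$ has probability at most $C\delta$. Hence $\la\|P_x-1\|\ra\le C\delta$. By \eqref{eq_der} and Proposition \ref{prop_rho},
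$$
|p_L'(\theta)-Ng'(\theta)|\le C\delta n^{-d}.
$$
Negative $\theta$ and the statement at $\theta+2\pi/N$ follow from Lemma \ref{lem_sym} (ii).

(i): The limit exists by Proposition \ref{prop_lim} and Lemma \ref{lem_sym} (ii). By Proposition \ref{prop_rho} we have $|p_L'|\le Cn^{-d}$ everywhere. We integrate the first estimate of (iii) and let $L\to\infty$. The intervals excluded in (iii) do not contribute, as their length tends to zero.

(ii): For $t\le0$ this follows from (i), Lemma \ref{lem_g} (ii) and $\eps<c_*$. For $t\ge0$ we use $p(\pi/N+t)=p(\pi/N-t)$.

(iv): The first claim follows from the symmetry $U\mapsto(\overline U)^z$. We have $|O_x|\le C$, and $|O_x-\omega_x|\le C\delta$ when $\omega_x\ne0$. Proposition \ref{prop_lro} therefore gives $\la O_xO_y\ra\ge1-C\delta$.

(v): Suppose that $Z_L$ has no zero in an open disk centered at $\pi/N$, for infinitely many $L$. For these $L$ the function $e^{p_L}$ extends holomorphically to the disk. The extensions are uniformly bounded, because $\|D_\theta\|$ is bounded there. By Montel's theorem $e^p$ is analytic near $\pi/N$, which contradicts (ii).
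\end{proof}

\appendix
\section{A Peierls lemma on the torus}\label{app}

\begin{lemma}\label{lem_peierls}
Let $d\ge2$, $R\ge4$ and $0\le u\le1/16$. Let $\mathcal B$ be a random subset of $(\Z/R\Z)^d$ which contains any given set of $j$ sites with probability at most $u^j$. Then any two sites are joined by a nearest-neighbor path avoiding $\mathcal B$ with probability at least $1-4du$.
\end{lemma}

\begin{proof}
Two sites can be joined by at most $d$ segments parallel to the axes, each of length at most $R/2$. It suffices to show that the ends of one segment fail to be joined with probability at most $4u$. Regard the segment as the bottom side of a planar square $\{0,\dots,h\}^2$ in the torus.

Suppose that no path in the square joins $(0,0)$ to $(h,0)$ while avoiding $\mathcal B$. By planar duality, $\mathcal B$ then contains a self-avoiding path, with diagonal steps allowed, from a site $(i,0)$ to one of the other three sides. This path has at least $j+1$ sites, where $j:=\min\{i,h-i\}$. There are at most $8^j$ choices for its first $j$ steps, and each $j$ comes from at most two values of $i$. The probability is thus at most $2\sum_{j\ge0}8^ju^{j+1}\le4u$.
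\end{proof}

\section*{Notation}
\begin{center}
\begin{tabular}{lll}
Symbol & Meaning & Defined in\\ \hline
$n$, $L$, $\beta$, $\theta$ & lattice sizes, inverse coupling, $\mu/(iT)$ & Subsection 1.2\\
$P_x$, $O_x$, $z$ & Polyakov loop, order parameter, $e^{-2\pi i/N}$ & Subsection 1.2\\
$g$ & free quark pressure per color & \eqref{eq_g}\\
$F_a$, $\cZ$ & weights with a local mass $a$ & Subsection 2.1\\
$\Q$, $\ZYM$ & pure gauge measure and partition function & Subsection 2.1\\
$U^P$, $\Phi(P)$ & flat field and its quark pressure & Subsection 2.2\\
$\theta_1$, $\cC_\theta$ & $2\pi/(3N)$, admissible central elements & Subsection 2.2\\
$\delta,\kappa,\ell,\eta,\tau$ & auxiliary parameters & Subsection 3.1\\
$G_f$, $R_Y$ & propagator, ratio of determinants & Subsection 3.4\\
$\rho_x$, $\omega_x$, $\nu$ & local density, local phase, free density & Subsection 3.5
\end{tabular}
\end{center}

\end{document}
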